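\documentclass[12pt,leqno]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the rate of $L^1\to L^\infty$ decay for the evolution generated by $H=(-\Delta)^2+V$ in four dimensions, whenever a scaling-critical norm of $V$ on dyadic shells tends to zero. No spectral assumption is made. The rate is given, from above and below, by the reproducing kernel of the zero energy solutions on the ball of radius $|t|^{1/4}$. In particular, the free rate $|t|^{-1}$ holds for every nonnegative $V\in L^1$. If $V$ has one logarithmic moment, the sharp rate is one of $t^{-1}$, $t^{-1/2}$, $t^{-1/2}\log^2t$ and $1/\log t$, and we characterize each case. Examples show that the decay hypotheses are sharp.
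\end{abstract}

\title[Sharp dispersive estimates for fourth order Schr\"odinger]{On the fourth order Schr\"odinger equation in four dimensions: sharp dispersive estimates for scaling-critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper is about the time decay of solutions of
$$
i\psi_t=H\psi,\qquad \psi(0,x)=f(x),\qquad H:=(-\Delta)^2+V,
$$
on $\R^4$, with $V$ real. For $V=0$ the solution operator maps $L^1$ to $L^\infty$ with norm $c|t|^{-1}$, see \cite{BKS}. Let $U(t)=e^{-itH}P_{ac}(H)$, where $P_{ac}(H)$ projects onto the absolutely continuous subspace. Our aim is to find the best function $\gamma$ in the estimate
\begin{equation}\label{disp}
\|U(t)\|_{L^1\to L^\infty}\les\gamma(t).
\end{equation}

Green and Toprak \cite{GT} studied this problem when $|V(x)|\les\la x\ra^{-\beta}$ and $H$ has no positive eigenvalues. They divided the zero energy obstructions into four kinds. For $\beta>4$ they obtained $\gamma=|t|^{-1}$ if zero is regular or a resonance of the first kind. For $\beta>12$ and large $|t|$ they obtained $\gamma=|t|^{-1/2}$ for the second kind, and $\gamma=1/\log|t|$ for the third and fourth kinds.

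The scaling of the equation, $V\mapsto R^4V(R\,\cdot)$, preserves the $L^1$ norm and the decay rate $|x|^{-4}$. We work at this scaling. Write $V=V_+-V_-$ with $V_\pm=\max(\pm V,0)$, and set
$$
\omega(x,r)=\int_{|y-x|<r}\Big(V_+(y)+V_-(y)\log\frac{2r}{|x-y|}\Big)\,dy .
$$
Our standing assumption is
\begin{equation}\label{A}
\lim_{r\to0}\omega(x,r)=0\ \text{ locally uniformly in }x,\qquad \lim_{|x|\to\infty}\omega(x,|x|/2)=0 .
\end{equation}
It holds if $V$ is bounded and $o(|x|^{-4})$. It also holds if $V\in L^1$, $V_-\in L^p$ for some $p>1$, and $V_-\log\la x\ra\in L^1$. The operator $H$ is defined as a form sum. It may have positive eigenvalues, and infinitely many negative ones.

To state the results, let $B_R=\{|x|<R\}$ and
$$
\cN=\{\psi:H\psi=0,\ |\psi|\les\la x\ra^{1/2}\},\qquad \cN_j=\{\psi\in\cN:|\psi|\les\la x\ra^{-j}\},\quad j\ge0 .
$$
These spaces are finite dimensional. With $B_\infty=\R^4$, define for large $R$
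\begin{align*}
K_R(x)&=\sup\{|\psi(x)|^2:\psi\in\cN,\ \|\psi\|_{L^2(B_R)}\le1\},\\
\Gamma(R)&=R^{-4}+\sup_{|x|<R/2}\big(K_R(x)-K_\infty(x)\big).
\end{align*}
Thus $K_R$ is the diagonal of the reproducing kernel of $\cN$ in $L^2(B_R)$, and $K_\infty$ is the diagonal of the zero energy eigenprojection. Our main theorem says that $\Gamma$ is the decay rate.

\begin{theorem}\label{thm:main}
Assume \eqref{A}. Then $H$ has finitely many positive eigenvalues and no singular continuous spectrum, and there is $t_0>0$ with the following properties.
\begin{enumerate}[i)]
\item If $0<|t|\le t_0$, then $\|U(t)\|_{L^1\to L^\infty}\les|t|^{-1}$.
\item If $t\ge t_0$, then
$$
\sup_{t\le|s|\le2t}\|U(s)\|_{L^1\to L^\infty}\approx\Gamma(t^{1/4}).
$$
\end{enumerate}
\end{theorem}

The next two theorems evaluate $\Gamma$. The first needs no hypothesis on $V_+$ beyond \eqref{A}.

\begin{theorem}\label{thm:reg}
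Assume \eqref{A}. The bound $\|U(t)\|_{L^1\to L^\infty}\les|t|^{-1}$ holds for all $t\neq0$ in each of the following cases.
\begin{enumerate}[i)]
\item $V\ge0$. This includes every nonnegative $V\in L^1(\R^4)$.
\item $V_-\log\la x\ra\in L^1$ and zero is regular, that is, $\cN_0=\{0\}$.
\end{enumerate}
\end{theorem}

We call the threshold \emph{coupled} if $\int_{B_R}\phi\overline\psi\,dx$ is unbounded in $R$ for some $\phi\in\cN_1$ and $\psi\in\cN_3$.

\begin{theorem}\label{thm:class}
Assume \eqref{A} and $V\log\la x\ra\in L^1$. Then for large $t$ we have $\sup_{t\le|s|\le2t}\|U(s)\|_{L^1\to L^\infty}\approx\gamma(t)$, where
\begin{enumerate}[i)]
\item $\gamma(t)=t^{-1}$ if $\cN_1=\cN_4$;
\item $\gamma(t)=t^{-1/2}$ if $\cN_1\ne\cN_4$, $\cN_2=\cN_3$, and the threshold is not coupled;
\item $\gamma(t)=t^{-1/2}\log^2t$ if $\cN_2=\cN_3$ and the threshold is coupled;
\item $\gamma(t)=1/\log t$ if $\cN_2\ne\cN_3$.
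\end{enumerate}
\end{theorem}

In the language of \cite{GT}, a resonance of the $k$-th kind, $k\le3$, means $\cN_{k-1}\ne\{0\}=\cN_k$. The fourth kind means that the eigenspace $\cN_3$ is nontrivial. So Theorems~\ref{thm:main} and \ref{thm:class} give all the $L^1\to L^\infty$ bounds of \cite[Theorem 1.1]{GT} with one logarithmic moment in place of $\beta>4$ or $\beta>12$, and with positive eigenvalues allowed. They show that the rates for the first three kinds are sharp, and they give the sharp rate for the fourth. For an eigenvalue without resonances, \cite{GT} predicted the rate $t^{-1/2}$ with spatial weights. It holds without weights.

The decay hypotheses are sharp in the following sense.

\begin{prop}\label{prop:ex}
\begin{enumerate}[i)]
\item There is $V$ with $0\le V\les\la x\ra^{-4}$ for which the $|t|^{-1}$ bound fails.
\item There is a smooth $V=O(\la x\ra^{-4}\log^{-2}(2+|x|))$ with $\cN_0=\{0\}$ for which the $|t|^{-1}$ bound fails.
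\item Case iii) of Theorem~\ref{thm:class} occurs for some $V\in C_c^\infty$.
\end{enumerate}
\end{prop}

By i), the second limit in \eqref{A} cannot be relaxed to boundedness. By ii), the free rate fails for general $V\in L^1\cap L^\infty$ with regular threshold, and $\log\la x\ra$ cannot be replaced by a smaller power of itself in Theorems~\ref{thm:reg} and \ref{thm:class}. Two points are left open. We prove the lower bounds on each interval $[t,2t]$, and not at each time. We also do not decide whether the logarithm in $\omega$ is needed for Theorem~\ref{thm:main}.

Decay estimates for $\Delta^2+V$ in other dimensions are proved in \cite{FSY,EGT,SWY,LSY,CHHZ,WY}. In particular, Wan and Yao \cite{WY} treat all obstructions in the plane for rapidly decaying potentials, and a factor $\log^2t$ appears in their upper bounds as well. On $\R^4$, the wave operators are studied by Galtbayar and Yajima \cite{GY} and by Cheng, Soffer, Wu and Yao \cite{CSWY}. The latter paper also proves the optimality of weighted $L^2$ decay rates at resonances. For the $k$-th kind it assumes $\beta>10+4k$ and no positive eigenvalues. Such eigenvalues do occur for some $V\in C_c^\infty$, see \cite{FSWY}. The closest scaling-critical result is that of Erdo\u gan, Goldberg and Green \cite{EGG} for $(-\Delta)^m+V$ in dimensions $2m<n<4m$. It assumes a regular threshold and no positive eigenvalues, and it does not include our case $n=2m$. For $-\Delta+V$, it is known that suitable zero energy eigenfunctions do not slow the decay, see \cite{Go,EG}.

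We do not use the resolvent expansions of \cite{JN,GT}. We split Stone's formula into the energy ranges $E\approx R^{-4}$ and prove two estimates on each range. One is a limiting absorption principle that is uniform in $R$, whatever the threshold behavior. The other is an elliptic estimate that bounds point values by increments of $K_R$. Several ingredients come from earlier work. Rough $V_+$ is handled with Maz'ya's weighted positivity of $\Delta^2$ \cite{Ma}. Lemma~\ref{lem:kon} is an estimate of Kondrat'ev's type \cite{Ko}. Positive eigenvalues are treated by the bootstrap of Agmon \cite{Ag}, see also \cite{IS}. The principle that $L^2$ norms of solutions on large sets govern the spectral measure is familiar in one dimension from Jitomirskaya and Last \cite{JL}.

Section~\ref{sec:free} contains the local estimates and the bounds for the free resolvent. The two estimates just described are proved in Sections~\ref{sec:zero} and \ref{sec:lap}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:disp}, Theorem~\ref{thm:reg} in Section~\ref{sec:reg}, and Theorem~\ref{thm:class} and Proposition~\ref{prop:ex} in Section~\ref{sec:class}.

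\section{Local estimates and the free resolvent}\label{sec:free}

In this section we define $H$, bound solutions locally, and estimate the free resolvent.

We write $\|\cdot\|_A$ and $\la\cdot,\cdot\ra_A$ for the norm and inner product of $L^2(A)$, and omit $A$ if $A=\R^4$. The scales $R,r,s$ are powers of two whenever they index sums or shells. Let $A_1=B_1$ and $A_r=B_r\setminus B_{r/2}$ for $r\ge2$, and put
$$
[u]_r=r^{-2}\|u\|_{A_r},\qquad m_r=\int_{A_r}|V| .
$$
By \eqref{A}, $m_r\to0$ as $r\to\infty$, and $\sup_x\omega(x,r)\to0$ as $r\to0$. Fix a radial $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2/3}$, and let $\chi_R=\chi(\cdot/R)$. We do not claim that solutions are continuous. The value $u(x)$ of a locally bounded function means the limit of its averages over $B(x,1/n)$ along a fixed free ultrafilter. This is linear in $u$ and is the usual value almost everywhere.

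For a ball $B$ of radius $r$ let
$$
\kappa(B)=\sup_{x\in B}\int_BV_-(y)\log\frac{4r}{|x-y|}\,dy\le\sup_{x\in B}\omega(x,2r).
$$
The kernel of $(\Delta^2+1)^{-1}$ has a logarithmic singularity, so the Schur test and scaling give
\begin{equation}\label{kato}
\int V_-|w|^2\les\kappa(B)\|\Delta w\|^2,\qquad w\in H_0^2(B).
\end{equation}
Hence $V_-$ is form compact relative to $\Delta^2$. The form
$$
q(u,w)=\int\Delta u\,\Delta\overline w+Vu\overline w
$$
is closed and bounded below on $H^2\cap L^2(V_+dx)$. It defines $H$, and the negative spectrum of $H$ is discrete. The space $C_c^\infty$ is a form core: truncate the values of $u$ smoothly, using $\nabla u\in L^4$, and then cut off and mollify. We say that $Hu=f$ in an open set if $u\in H^2_{loc}\cap L^2_{loc}(|V|dx)$ there and the equation holds in distributions. It may then be tested against compactly supported elements of the form domain.

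\begin{lemma}\label{lem:loc}
Let $B=B(x_0,r)$ with $r\le\la x_0\ra/2$, and let $B'=B(x_0,r/2)$. If $Hu=f$ in $B$, then
$$
\|u\|_{L^\infty(B')}+r^{-1}\|\nabla u\|_{B'}+\|\nabla^2u\|_{B'}\les r^{-2}\|u\|_B+r^2\|f\|_B .
$$
If $V\ge0$, this holds for all balls, with an absolute constant.
\end{lemma}

\begin{proof}
We prove the estimate with an absolute constant when $\kappa(B)$ is below a small absolute constant. The lemma follows, because by \eqref{A} this condition holds for all balls $B(x,c\la x\ra)$ with $c=c(V)$ small.

Scale to $r=1$ and let $N=\|u\|_B+\|f\|_B$. Test the equation with $\xi^4u$, where $\xi$ is a cutoff, drop $V_+$, and absorb $V_-$ by \eqref{kato}. This is Caccioppoli's argument, and it bounds the $H^2$ norm of $u$ on $B(x_0,3/4)$ by $CN$. So $w=\chi(\cdot-x_0)u$ satisfies $Hw=F$, where $\|w\|_{H^2}+\|F\|_{H^{-1}}\les N$.

For smooth real $g$, integration by parts gives
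\begin{equation}\label{mazya}
\Re\int\Delta w\,\Delta(g\overline w)=\int g|\Delta w|^2-2\int\nabla^2g(\nabla w,\nabla\overline w)+\frac12\int|w|^2\Delta^2g .
\end{equation}
For $x\in B$ and $0<\delta<1$ take $g(y)=3-\frac12\log(\delta^2+|y-x|^2)$. Then $g\ge2$ on $B$, $\nabla^2g\le|y-x|^{-2}$ as a matrix, and
$$
\Delta^2g=48\delta^4(\delta^2+|y-x|^2)^{-4},
$$
which is $8\pi^2$ times an approximate identity. By Hardy's inequality
$$
\int|y-x|^{-2}|\nabla w|^2\le\int|\Delta w|^2,
$$
the first two terms on the right of \eqref{mazya} have a nonnegative sum. Also $\|gw\|_{H^1}\les\|w\|_{H^2}$, because $g$ is bounded in $L^4(B)$ and $\nabla g$ in $L^3(B)$. Testing $Hw=F$ with $gw$ and dropping $V_+$, we obtain
$$
\int|w|^2\Delta^2g\les N^2+\int V_-(y)|w(y)|^2\log\frac4{|x-y|}\,dy .
$$
If $V_-$ is bounded, the right side is bounded in $x$. Letting $\delta\to0$ shows that $w\in L^\infty$ and $\|w\|_\infty^2\les N^2+\kappa(B)\|w\|_\infty^2$. Thus $\|w\|_\infty\les N$.

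In general, let $w_n\in H_0^2(B)\cap L^2(V_+dx)$ solve the equation with source $F$ and potential $V_+-\min(V_-,n)$. The forms are uniformly coercive by \eqref{kato}, so $\|w_n\|_{H^2}\les N$ and $w_n\to w$ in $H^2$. The bound $\|w_n\|_\infty\les N$ passes to the limit.
\end{proof}

Let $X$ and $Y$ be the spaces with norms $\sum_Q\|f\|_Q$ and $\sup_Q\|f\|_Q$, where $Q$ runs over the unit lattice cubes. Put
$$
\|f\|_*=\sup_x\int\la x-y\ra^{-1/4}|f(y)|\,dy\les\|f\|_X .
$$
Let $I=[1/16,16]$ and $\Omega=I+i[0,1]$. For $z\in\Omega$ let $R_0(z)=(\Delta^2-z)^{-1}$, with the boundary value from above when $z\in I$. Let $S_0=(\Delta^2+i)^{-1}$.

\begin{lemma}\label{lem:free}
We have $\|R_0(\cdot)f\|_{C^{5/4}(\Omega;Y)}\les\|f\|_*$. If $f$ is supported in $B_1$, the same norm is also $\les\|f\|_{H^{-4}}$.
\end{lemma}

\begin{proof}
Write $2\sqrt z\,R_0(z)=(-\Delta-\sqrt z)^{-1}-(-\Delta+\sqrt z)^{-1}$ and use the Hankel function formulas, as in \cite[Section 2]{GT}. For $k\le2$, the convolution kernel of $\partial_z^kR_0(z)$ is $O(\log(2/|x|))$ for $|x|\le1$ and $O(|x|^{k-3/2})$ for $|x|\ge1$. By interpolation, the $C^{5/4}(\Omega)$ norm of the kernel is $O(|x|^{-1/4})$. Minkowski's inequality gives the first claim.

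For the second, use $R_0(z)=S_0+(z+i)R_0(z)S_0$. The kernel of $S_0$ is smooth away from $0$ and decays exponentially, so $\|S_0f\|_X\les\|f\|_{H^{-4}}$.
\end{proof}

For $R\in2^\Z$ let $V_R=R^4V(R\,\cdot)$ and $H_R=\Delta^2+V_R$. The unitary dilation $f\mapsto R^2f(R\,\cdot)$ carries $R^4H$ to $H_R$. Summing over shells gives, for $aR\ge2$,
\begin{equation}\label{tail}
\|V_R1_{|y|>a}\|_*\les(1+\log^+(1/a))\sup_{s\ge aR}m_s .
\end{equation}
Splitting the integral at $|x-y|=r$ in the original variables gives
$$
\|V_R\|_*\les\sup_x\omega(x,r)+C_rR^{1/4}.
$$
Therefore $\|V_R\|_*$ is finite and tends to zero as $R\to0$. Moreover $\|(1-\chi)V_R\|_*$ is bounded in $R$ and tends to zero as $R\to\infty$.

We will often take $R_n\to\infty$ and write $H_n,V_n$ for $H_{R_n},V_{R_n}$. Suppose that $u_n$ and $H_nu_n$ are bounded in $L^2_{loc}$ on an open subset of $\R^4\setminus\{0\}$. Then by Lemma~\ref{lem:loc}, on that set,
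\begin{equation}\label{comp}
u_n\text{ is bounded in }H^2_{loc}\cap L^\infty_{loc},\qquad V_nu_n\to0\text{ in }L^1_{loc}.
\end{equation}

\section{Solutions near zero energy}\label{sec:zero}

In this section we bound the point values of functions with energy of size $R^{-4}$. Let $\rho$ be the radius fixed after Lemma~\ref{lem:kon}, and let $r_x$ be the least dyadic number with $r_x\ge\max(2|x|,\rho)$. Define
$$
d(x,R)=R^{-4}+\sum_{r_x\le r<R}(r/R)^{9/2}\big(K_r(x)-K_{2r}(x)\big).
$$

\begin{prop}\label{prop:point}
For all $x$ and all $R\in2^\Z$,
$$
|R^4(Hu)(x)|\les d(x,R)^{1/2}\sum_{i=0}^2\|(R^4H)^iu\|_{B(x,2R)} .
$$
\end{prop}

The proof rests on a weighted estimate on shells.

\begin{lemma}\label{lem:kon}
Let $\gamma$ range over a compact subset of $\R\setminus\Z$. There is $\rho$ such that, for all dyadic $b\ge a\ge\rho$,
$$
\sum_{a\le r\le b}r^{-2\gamma}[u]_r^2\les a^{-2\gamma}[u]_a^2+b^{-2\gamma}[u]_b^2+\sum_{a\le r\le b}r^{8-2\gamma}[Hu]_r^2 .
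$$
\end{lemma}

\begin{proof}
Let $\tau=\log|x|$. On spherical harmonics of degree $\ell$, the operator $\cL=|x|^4\Delta^2$ acts as
\begin{equation}\label{cyl}
(\partial_\tau^2-\ell^2)(\partial_\tau^2-(\ell+2)^2).
\end{equation}
At $\partial_\tau=\gamma+i\xi$ this has modulus $\approx(1+|\xi|+\ell)^4$. Plancherel's theorem on $\R\times S^3$ therefore gives $\|e^{-\gamma\tau}w\|_{L^2}\les\|e^{-\gamma\tau}\cL w\|_{H^{-4}}$ for compactly supported $w$.

Apply this to $w=\eta u$, where the cutoff $\eta$ rises from $0$ to $1$ in the interior of $A_a$ and returns to $0$ in the interior of $A_b$. We have
$$
\cL w=[\cL,\eta]u+\eta|x|^4Hu-\eta|x|^4Vu .
$$
The first two terms produce the right side of the lemma. For the third, Sobolev embedding bounds the $H^{-4}$ norm by the $\ell^2$ sum of the $L^1$ norms on unit pieces of the cylinder. By Lemma~\ref{lem:loc}, the $L^1$ norm on the piece corresponding to $A_r$ is
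$$
\int_{A_r}|\eta Vu|\,dx\les m_r\sum_{s\in\{r/2,r,2r\}\cap[a,b]}\big([u]_s+s^4[Hu]_s\big).
$$
Since $m_r\to0$, the terms with $[u]_s$ are absorbed when $\rho$ is large.
\end{proof}

Fix a dyadic $\rho\ge2$ that works for all $\gamma\in[\frac1{16},\frac34]\cup\{-\frac12,-\frac{33}8\}$.

\begin{lemma}\label{lem:growth}
The space $\cN$ is finite dimensional, and for $\psi\in\cN$,
\begin{equation}\label{growth}
[\psi]_r\les(r/a)^{1/16}[\psi]_a,\qquad r\ge a\ge\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\in[\frac1{16},\frac34]$ and $\Sigma_a=\sum_{r\ge a}r^{-2\gamma}[\psi]_r^2$. Suppose this sum is finite, as it is for $\gamma=\frac34$. Letting $b\to\infty$ in Lemma~\ref{lem:kon} gives
$$
\Sigma_a\le Ca^{-2\gamma}[\psi]_a^2=C(\Sigma_a-\Sigma_{2a}).
$$
So $\Sigma_a$ decays geometrically, at a rate independent of $\gamma$, and the sum stays finite when $\gamma$ is lowered by a fixed amount. After finitely many steps we reach $\gamma=\frac1{16}$, which gives \eqref{growth}. In particular $\|\cdot\|_{B_\rho}$ is a norm on $\cN$ and controls $\|\cdot\|_{B_{2\rho}}$. Its unit ball is precompact by Lemma~\ref{lem:loc}.
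\end{proof}

Thus $K_R$ is finite for $R\ge\rho$. It is nonincreasing in $R$, and Lemma~\ref{lem:loc} gives
\begin{equation}\label{Kx}
K_R(x)\les\la x\ra^{-4},\qquad R\ge\max(2|x|,\rho).
\end{equation}
By Lemma~\ref{lem:loc}, $\ker H=\cN\cap L^2$. Let $P_0$ be the projection onto this space, and let $p_x\in\ker H$ satisfy $\la\psi,p_x\ra=\psi(x)$ for $\psi\in\ker H$. Put $D_R=K_R-K_\infty$. We have
\begin{equation}\label{var}
K_R(x)=\sup_{\psi\in\cN}\big(2\Re\psi(x)-\|\psi\|_{B_R}^2\big).
\end{equation}
Substituting $\psi=p_x+\phi$, we find
\begin{equation}\label{D}
D_R(x)=\|p_x\|_{\R^4\setminus B_R}^2+\sup_{0\neq\phi\in\cN}\frac{|\phi(x)-\la\phi,p_x\ra_{B_R}|^2}{\|\phi\|_{B_R}^2}.
\end{equation}

\begin{lemma}\label{lem:doub}
For $\rho\le r\le R$ and all $x$,
$$
D_r(x)\les(R/r)^{17/4}D_R(x)+r^{-4}.
$$
Consequently $\Gamma(R)\les\Gamma(r)\les(R/r)^{17/4}\Gamma(R)$.
\end{lemma}

\begin{proof}
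By monotonicity we may take $r$ and $R$ dyadic. Let $M=1+R^{17/8}D_R(x)^{1/2}$. We have $\|p_x\|\les1$ and $\|p_x\|_{A_{2R}}^2\le D_R(x)$. Lemma~\ref{lem:kon} with $\gamma=-\frac{33}8$, $a=\rho$ and $b=2R$ then gives $\|p_x\|_{A_s}\les s^{-17/8}M$ for $\rho\le s\le R$. Hence $\|p_x\|_{\R^4\setminus B_r}\les r^{-17/8}M$.

If $\|\phi\|_{B_r}=1$, then $\|\phi\|_{B_s}\les(s/r)^{33/16}$ for $s\geq r$ by \eqref{growth}. Therefore
$$
|\phi(x)-\la\phi,p_x\ra_{B_r}|\le D_R(x)^{1/2}\|\phi\|_{B_R}+\sum_{r<s\le R}\|\phi\|_{A_s}\|p_x\|_{A_s}\les r^{-17/8}M .
$$
Now \eqref{D} gives the first claim. The second follows from the first and \eqref{Kx}.
\end{proof}

Write $N_R(u)=\|u\|_{B_R}+R^4\|Hu\|_{B_R}$.

\begin{lemma}\label{lem:approx}
For large $R$, every $u$ with $N_R(u)<\infty$ can be written on $B_R$ as $u=\psi+w$, where $\psi\in\cN$ and
\begin{equation}\label{approx}
\|w\|_{A_r}\les(r/R)^{5/2}N_R(u)\quad(r\le R),\qquad\|w\|_{L^\infty(B_{R/2})}\les R^{-2}N_R(u).
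\end{equation}
Moreover, for every $\phi\in\cN$,
\begin{equation}\label{green}
|\la R^4Hu,\phi\ra_{B_R}|\les N_R(u)\|\phi\|_{A_R}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\psi$ so that $w\perp\cN$ in $L^2(B_\rho)$. We claim that for large $R$,
\begin{equation}\label{claim}
\sum_{r\le R}r^{-1}[w]_r^2\les R^{-1}[w]_R^2+R^3\|Hw\|_{B_R}^2 .
\end{equation}
Otherwise there are $R_n\to\infty$ and $w_n$ for which the left side is $1$ and the right side tends to $0$. Lemma~\ref{lem:kon} with $\gamma=\frac12$ gives $\|w_n\|_{B_\rho}\gtrsim1$. By Lemma~\ref{lem:loc}, a subsequence converges in $L^2_{loc}$ and is bounded in $H^2_{loc}\cap L^\infty_{loc}$. Its limit is a nonzero element of $\cN$ that is orthogonal to $\cN$ in $L^2(B_\rho)$. This is impossible.

With $N=N_R(u)$, \eqref{claim} gives $[w]_r\les(r/R)^{1/2}([\psi]_R+R^{-2}N)$. For dyadic $L\le R/\rho$, \eqref{growth} then gives
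$$
[\psi]_R\les L^{1/16}\big([u]_{R/L}+[w]_{R/L}\big)\les L^{33/16}R^{-2}N+L^{-7/16}[\psi]_R .
$$
Fixing $L$ large, we get $[\psi]_R\les R^{-2}N$. This proves the first bound in \eqref{approx}, and the second follows from Lemma~\ref{lem:loc}.

Since $q(\chi_Ru,\phi)=0$, we have
\begin{equation}\label{wronsk}
\la Hu,\chi_R\phi\ra=\int\Delta u\,\Delta(\chi_R\overline\phi)-\Delta(\chi_Ru)\,\Delta\overline\phi .
\end{equation}
Only terms containing a derivative of $\chi_R$ survive. Lemma~\ref{lem:loc} bounds them by $CR^{-4}N\|\phi\|_{A_R}$. Inside $B_R$ the function $1-\chi_R$ is supported in $A_R$, so \eqref{green} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Let $v=R^4Hu$, and let $N$ be the sum on the right side of the proposition. If $R\les\la x\ra$, Lemma~\ref{lem:loc} gives $|v(x)|\les R^{-2}N$. So assume that $R$ is large and $|x|<R/2$.

Let $k\in\cN$ satisfy $\la\psi,k\ra_{B_R}=\psi(x)$ for all $\psi\in\cN$, so that $k(x)=\|k\|_{B_R}^2=K_R(x)$. Decompose $v=\psi+w$ by Lemma~\ref{lem:approx}. Then
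$$
v(x)=w(x)+\la v,k\ra_{B_R}-\la w,k\ra_{B_R},
$$
and \eqref{approx} and \eqref{green} give
$$
|v(x)|\les N\Big(R^{-2}+\sum_{r\le R}(r/R)^{5/2}\|k\|_{A_r}\Big).
$$
By \eqref{Kx}, the terms with $r\le r_x$ add up to $O(R^{-2})$. For $r>r_x$, taking $\psi=k$ in \eqref{var} at radius $r/2$ gives $\|k\|_{A_r}^2\le K_{r/2}(x)-K_R(x)$. By Cauchy--Schwarz, the square of the remaining sum is at most
$$
C\sum_{r_x\le r<R}(r/R)^{9/2}\big(K_r(x)-K_R(x)\big).
$$
Writing $K_r-K_R$ as a telescoping sum shows that this is $O(d(x,R))$.
\end{proof}

The same decomposition shows that states of nonzero rescaled energy cannot concentrate at the origin.

\begin{lemma}\label{lem:nonc}
Let $R_n\to\infty$, and let $u_n,v_n,H_nv_n$ be bounded in $L^2(B_1)$. Suppose that $H_nu_n-v_n\to0$ in $L^2(B_1)$, and that $v_n\to0$ in $L^2(B_1\setminus B_a)$ for each $a>0$. Then $v_n\to0$ in $L^2(B_1)$.
\end{lemma}

\begin{proof}
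Write $v_n=\psi_n+w_n$ by the rescaled Lemma~\ref{lem:approx}. For each $a$ we have $\limsup\|w_n\|_{B_a}\les a^{5/2}$, and hence $\la v_n,w_n\ra_{B_1}\to0$. By \eqref{growth},
$$
\limsup\|\psi_n\|_{B_1\setminus B_{1/2}}\les a^{-33/16}\limsup\|v_n-w_n\|_{B_a\setminus B_{a/2}}\les a^{7/16}.
$$
So the left side is zero. By \eqref{green}, $\la v_n,\psi_n\ra_{B_1}=\la H_nu_n,\psi_n\ra_{B_1}+o(1)\to0$.
\end{proof}

\section{The perturbed resolvent at each energy scale}\label{sec:lap}

In this section we prove a limiting absorption principle for $H_R$ that is uniform in $R$.

\begin{prop}\label{prop:lap}
The operator $H$ has finitely many positive eigenvalues, counted with multiplicity, and no singular continuous spectrum. For $f,g\in X$, the density of the absolutely continuous part of the spectral measure of $H_R$ for the pair $f,g$ has $C^{5/4}(I)$ norm $\les\|f\|_X\|g\|_X$, uniformly in $R\in2^\Z$.
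\end{prop}

We need two lemmas. Let $S=(H_R+i)^{-1}$.

\begin{lemma}\label{lem:S}
The operator $S$ extends to a bounded operator from $Y$ to $Y\cap L^\infty(\R^4\setminus B_{1/2})$, uniformly in $R$. It maps $Y$ to $L^\infty(\R^4)$, uniformly for bounded $R$.
\end{lemma}

\begin{proof}
Fix $x_0$. Take a smooth $\varphi=-|\cdot-x_0|+O(1)$ that is constant on $B_2$ and has bounded derivatives, and let $e=e^{\delta\varphi}$. For $u\in L^2$ and $v=Su$, test the equation with $e^2v$ and take imaginary parts:
$$
\|ev\|^2\le\|eu\|\|ev\|+C\delta\sum_{i\le2}\|e\nabla^iv\|_{\R^4\setminus B_2}^2 .
$$
By Lemma~\ref{lem:loc} the last sum is $\les\|ev\|^2+\|eu\|^2$, uniformly in $R$. So $\|ev\|\les\|eu\|$ for a small fixed $\delta$. This extends $S$ to $Y$ by local convergence. The $L^\infty$ bounds follow from Lemma~\ref{lem:loc}.
\end{proof}

\begin{lemma}\label{lem:decay}
Fix $R$. Suppose that $E\in I$, that $u$ is a bounded solution of $H_Ru=Eu$, and that $u=-R_0(E)V_Ru$. Then $|u(x)|\les_N\la x\ra^{-N}\|u\|_\infty$ for every $N$, uniformly in $E$.
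\end{lemma}

\begin{proof}
For a given $N$ it suffices to prove
\begin{equation}\label{boot}
|u(x)|\les\int\la x-y\ra^{-1/4}\min\Big(1,\frac{\la y\ra}{\la x\ra}\Big)^N|V_Ru|(y)\,dy .
\end{equation}
Indeed, with $e=\min(\la x\ra,M)^N$ this implies
$$
\|eu\|_\infty\les\|V_R1_{|y|>a}\|_*\|eu\|_\infty+C_a\|u\|_\infty .
$$
We absorb the first term by \eqref{tail} and let $M\to\infty$.

By Lemma~\ref{lem:loc}, $|u(x)|\les\|u\|_{B(x,1)}$. The kernel bounds for $R_0(E)$ therefore give $|u(x)|\les\int\la x-y\ra^{-3/2}|V_Ru|\,dy$, which implies \eqref{boot} for $N=1$. Hence $f=V_Ru\in L^1$. If $\theta_\delta$ is a radial mollifier, then $\la\theta_\delta*u,f\ra$ tends to the real number $\la u,V_Ru\ra$. Since $u=-R_0(E)f$, its imaginary part tends to a nonzero multiple of $\int_{|\xi|^4=E}|\widehat f|^2$. So $\widehat f$ vanishes on this sphere.

Let $|x|$ be large. Choose $\alpha\in C_c^\infty(\{\xi\cdot x>0\})$ equal to $1$ near the part of the sphere within angle $\pi/3$ of $x$. We may take rotations of one function. Since $\widehat f=0$ on the sphere, $R_0(E)f$ is unchanged if we replace the symbol of $R_0(E)$ by
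$$
\frac{1-\alpha(\xi)}{|\xi|^4-E-i0}+\frac{\alpha(\xi)}{|\xi|^4-E+i0}.
$$
This changes the kernel by the Fourier transform of a smooth density on the sphere, which is $O(\la\cdot\ra^{-3/2})$.

The new kernel decays rapidly in the cone of vectors within angle $\pi/4$ of $x$. To see this, note that away from the sphere the symbol is smooth and of order $-4$. Near the sphere, write $(p\mp i0)^{-1}=\pm i\int_0^\infty e^{\mp isp}ds$. The phase is stationary only in the directions $\xi\in\operatorname{supp}(1-\alpha)$ for the first term, and $-\xi$ with $\xi\in\operatorname{supp}\alpha$ for the second. These stay away from the cone, so integration by parts in $\xi$ gives the decay. The cone contains $x'-y$ whenever $|x'-x|<1$ and $|y|\le|x|/2$. This proves \eqref{boot} for all $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lap}]
For $z\in\Omega$ let $\zeta=z+i$ and $T(z)=\zeta R_0(z)V_RS$. If $\Im z>0$ and $f\in X$, then $u=f+\zeta(H_R-z)^{-1}f$ satisfies $Su=(H_R-z)^{-1}f$. The resolvent identity becomes
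\begin{equation}\label{LS}
(1+T(z))u=(1+\zeta R_0(z))f .
\end{equation}
We split
$$
V_RSu=(1-\chi)V_RSu+\chi(u-iSu-\Delta^2Su).
$$
By Lemma~\ref{lem:S}, the first term has $*$-norm $\les\|u\|_Y$, and the second has $H^{-4}$ norm $\les\|u\|_Y$. By Lemma~\ref{lem:free}, $T$ is bounded in $C^{5/4}(\Omega;\mathcal B(Y))$, uniformly in $R$.

Each $T(z)$ is compact. Indeed, the part of $V_R$ outside a large ball $B_a$ contributes a small norm by \eqref{tail}. The operator $R_0(z):L^1(B_a)\to Y$ is compact, because translation of its kernel is continuous in $Y$. We now solve \eqref{LS} in three ranges of $R$.

\emph{Small $R$.} Here $\|T(z)\|\les\|V_R\|_*\to0$, and a Neumann series inverts $1+T(z)$.

\emph{Large $R$.} We claim that $\|u\|_Y\les\|(1+T(E))u\|_Y$, uniformly for $E\in I$ and large $R$. If not, there are $R_n\to\infty$, $E_n\to E$ and $u_n$ with $\|u_n\|_Y=1$ and $f_n=(1+T(E_n))u_n\to0$. Put $v_n=\zeta_nSu_n$, so that $u_n=f_n-R_0(E_n)V_nv_n$. Apply $\Delta^2-E_n$ and use $V_nv_n=\zeta_nu_n-(\Delta^2+i)v_n$. This gives
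\begin{equation}\label{uv}
u_n-v_n=f_n-\zeta_nS_0f_n .
\end{equation}
Hence $\|v_n\|_Y\to1$, and $(H_n-E_n)v_n=\zeta_n(u_n-v_n)\to0$ in $Y$. Since $\|(1-\chi)V_n\|_*\to0$,
\begin{equation}\label{vn}
v_n=-R_0(E_n)\sigma_n+o(1)\ \text{ in }Y,\qquad\sigma_n=\chi V_nv_n=\chi(H_nv_n-\Delta^2v_n).
\end{equation}
Along a subsequence, $\sigma_n\rightharpoonup\sigma$ in $H^{-4}$, and $v_n\rightharpoonup v=-R_0(E)\sigma$ in $L^2_{loc}$. By \eqref{comp}, $\sigma$ is supported at the origin. Since $\sigma\in H^{-4}(\R^4)$, the polynomial $\widehat\sigma$ has degree at most one.

We have $\Im\la H_nv_n,\chi v_n\ra\to0$. Away from the origin, $v_n$ converges weakly in $H^2_{loc}$ and strongly in $H^1_{loc}$. Therefore
$$
\Im\int\Delta v\,(2\nabla\chi\cdot\nabla\overline v+\overline v\Delta\chi)=0 .
$$
If $\sigma$ were smooth and supported where $\chi=1$, the left side would be $\Im\la\sigma,R_0(E)\sigma\ra$. By mollification, it is a nonzero multiple of $\int_{|\xi|^4=E}|\widehat\sigma|^2$. An affine function that vanishes on a sphere is zero. Hence $\sigma=0$ and $v=0$, and $v_n\to0$ in $L^2_{loc}(\R^4\setminus\{0\})$.

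Lemma~\ref{lem:nonc}, applied to $v_n/E_n$ and $v_n$, now gives $v_n\to0$ in $L^2(B_1)$. Then $\sigma_n\to0$ in $H^{-4}$, and \eqref{vn} contradicts $\|v_n\|_Y\to1$. The claim follows. By the Fredholm alternative, $(1+T(E))^{-1}$ exists and is uniformly bounded.

In these two ranges $(1+T)^{-1}$ is thus uniformly bounded in $C^{5/4}(I)$, and it is continuous near $I$ in $\Omega$. By \eqref{LS}, $(H_R-z)^{-1}:X\to Y$ has boundary values on $I$ with the same properties. Stone's formula shows that the spectrum in $I$ is absolutely continuous and gives the stated bound.

\emph{The remaining values of $R$.} There are finitely many, so constants may depend on $R$. If $(1+T(E))u=0$, the computation \eqref{uv} gives $u=\zeta Su$. Lemma~\ref{lem:decay} then shows that $u$ is a rapidly decaying eigenfunction. Conversely, an eigenfunction with eigenvalue $E\in I$ satisfies
$$
u=-R_0(E+i\eps)V_Ru-i\eps R_0(E+i\eps)u,
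$$
and the last term tends to $0$ in $L^2$. So Lemma~\ref{lem:decay} applies to it. By Lemmas~\ref{lem:loc} and \ref{lem:decay}, the normalized eigenfunctions with eigenvalues in $I$ form a precompact subset of $L^2$. The projection $P$ onto their span therefore has finite rank, and its range lies in $X$.

The map $u\mapsto((1+T(E))u,Pu)$ from $Y$ to $Y\oplus\operatorname{Ran}P$ is injective and Fredholm. So it has a left inverse of class $C^{5/4}$ near each point of $I$ in $\Omega$. If $Pf=0$, the solution $u$ in \eqref{LS} has $Pu=0$. Hence $(H_R-z)^{-1}(1-P):X\to Y$ has $C^{5/4}$ boundary values on $I$. Stone's formula completes the proof.
\end{proof}

\section{Dispersive bounds}\label{sec:disp}

In this section we prove Theorem~\ref{thm:main}. The upper and lower bounds are treated separately.

By Lemma~\ref{lem:loc}, $(H+i)^{-1}$ maps $L^2$ to $L^\infty$. For $|\eta(E)|\les\la E\ra^{-1}$ we may thus define $\eta(H)\delta_x\in L^2$ by $\la f,\eta(H)\delta_x\ra=(\overline\eta(H)f)(x)$. There is a positive measure $\nu_x$ with $\|\eta(H)\delta_x\|^2=\int|\eta|^2d\nu_x$.

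\subsection{The upper bound}
Let $b(E)=E/(E+i)^2$. Apply Proposition~\ref{prop:point} to $u=(R^4H+i)^{-2}f$ and use Lemma~\ref{lem:S}. This gives
$$
|(b(R^4H)f)(x)|\les d(x,R)^{1/2}\sup_y\|f\|_{B(y,R)} .
$$
By duality, the unitary dilate $\beta_x$ of $\overline b(R^4H)\delta_x$ satisfies $\|\beta_x\|_X\les d(x,R)^{1/2}$. In particular
\begin{equation}\label{mass}
\nu_x(\{R^{-4}\le|E|\le16R^{-4}\})\les d(x,R).
\end{equation}
Choose $\eta\in C_c^\infty(1/16,16)$ with $\eta\ge0$ and $\sum_R\eta(R^4E)=1$ for $E>0$. The kernel of $U(t)\eta(R^4H)$ is
$$
\big\la e^{-itR^{-4}H_R}(\eta|b|^{-2})(H_R)P_{ac}(H_R)\beta_y,\beta_x\big\ra .
$$
By Proposition~\ref{prop:lap}, this is the Fourier transform, at $tR^{-4}$, of a compactly supported function with $C^{5/4}$ norm $\les d(x,R)^{1/2}d(y,R)^{1/2}$. Let $T=|t|^{1/4}$. Summing over $R$ and using Cauchy--Schwarz, we get
$$
\|U(t)\|_{L^1\to L^\infty}\les\sup_x\Sigma(x,T),\qquad\Sigma(x,T):=\sum_Rd(x,R)\min(1,R/T)^5 .
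$$
By the definition of $d$,
$$
\Sigma(x,T)\les T^{-4}+\sum_{r\ge r_x}\big(K_r(x)-K_{2r}(x)\big)\min(1,r/T)^{9/2}.
$$
This is always $\les T^{-4}+1$, which proves part i).

For large $T$ we may assume, by Lemma~\ref{lem:doub}, that $T$ is dyadic. If $r_x\ge T$, the last sum is $\les T^{-4}$ by \eqref{Kx}. Otherwise $|x|<T/2$, and by Lemma~\ref{lem:doub} the sum is at most
$$
D_T(x)+\sum_{r_x\le r<T}(r/T)^{9/2}D_r(x)\les D_T(x)+T^{-4}.
$$
This proves the upper bound in part ii). Together with \eqref{mass}, it also shows that for large $t$ and all $x$,
\begin{equation}\label{upper}
\int_{E\ne0}(1+t|E|)^{-5/4}\,d\nu_x(E)\les\Sigma(x,t^{1/4})\les\Gamma(t^{1/4}).
\end{equation}

\subsection{The lower bound}
The main step is to find enough spectral mass at small positive energies.

\begin{prop}\label{prop:mass}
There is $C$ such that $\sup_x\nu_x((0,C/t])\gtrsim\Gamma(t^{1/4})$ for all large $t$.
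\end{prop}

We first allow energies of both signs, and then show that the negative eigenvalues cannot carry most of the mass.

\begin{lemma}\label{lem:both}
There is $L$ such that, if $R$ is large, $|x|<R/2$ and $D_R(x)\ge\Gamma(R)/4$, then
$$
\nu_x(\{0<|E|\le LR^{-4}\})\gtrsim\Gamma(R).
$$
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(R)$. Let $k\in\cN$ satisfy $\la\psi,\chi_Rk\ra=\psi(x)$ for all $\psi\in\cN$, and put $D=k(x)-K_\infty(x)$. Since $1_{B_{R/2}}\le\chi_R\le1_{B_R}$, we have $D_R(x)\le D\le D_{R/2}(x)$. So $D\approx\Gamma$ by Lemma~\ref{lem:doub}.

Let $f=\chi_Rk$. Then $P_0f=p_x$, and
$$
((1-P_0)f)(x)=D,\qquad\|(1-P_0)f\|^2\le D,\qquad\int\chi_R|k-p_x|^2\le D .
$$
By \eqref{growth}, $\|k-p_x\|_{A_R}^2\les\Gamma$. By \eqref{D}, $\|p_x\|_{A_R}^2\le D_{R/2}(x)\les\Gamma$. Hence $\|k\|_{A_R}^2\les\Gamma$.

In the rest of the proof, Sobolev norms are taken after the unitary dilation. We have $(R^4H+i)f=if+F$, where $F=R^4[\Delta^2,\chi_R]k$. This distribution is supported in $\operatorname{supp}\nabla\chi_R$, and $\|F\|_{H^{-1}}\les\Gamma^{1/2}$ by Lemma~\ref{lem:loc}.

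Let $g=(1-P_0)(R^4H-i)^{-1}\delta_x$ and
$$
\mu=\|g\|^2=\int_{E\ne0}(1+R^8E^2)^{-1}d\nu_x .
$$
By \eqref{upper}, $\mu\les\Gamma$. Away from $x$ we have $(R^4H-i)g=-p_x$. So near $\operatorname{supp}F$ the function $g$ has $H^2$ norm $\les\Gamma^{1/2}$, and by interpolation $H^1$ norm $\les(\mu\Gamma)^{1/4}$.

For $h\in L^2$ we have $((1-P_0)(R^4H+i)^{-1}h)(x)=\la h,g\ra$. This extends to $h=if+F$, by mollifying $F$ and using Lemma~\ref{lem:loc} near $x$. Thus
$$
\Gamma\approx D=\la if+F,g\ra\les\Gamma^{1/2}\mu^{1/2}+\Gamma^{3/4}\mu^{1/4},
$$
and so $\mu\gtrsim\Gamma$. By \eqref{upper}, the energies $|E|>LR^{-4}$ contribute $O(L^{-3/4}\Gamma)$ to $\mu$. We take $L$ large.
\end{proof}

Let $\widetilde d(x,R)=\sum_{R'}\min\big((R/R')^4,(R'/R)^6\big)\,d(x,R')$.

\begin{lemma}\label{lem:neg}
For each $\eps>0$ there is $C$ such that, for all $x$ and all dyadic $R\ge C$,
$$
\nu_x([-16R^{-4},-R^{-4}])\le CR^{-4}+C\nu_x([C^{-1}R^{-4},CR^{-4}])+\eps\widetilde d(x,R).
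$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails with $C=n$ at $x_n,R_n$, and let $\mu_n$ be its left side. Since $\mu_nR_n^4\to\infty$, \eqref{mass} and \eqref{Kx} force $x_n/R_n\to0$. Let $\ell_n$ be the unitary dilate of $\mu_n^{-1/2}\delta_{x_n}$, and let $\nu_n$ be its spectral measure for $H_n$. With constants depending on $\eps$,
\begin{equation}\label{nun}
\begin{gathered}
\nu_n([-16,-1])=1,\qquad\nu_n([1/n,n])\le1/n,\\
\int\min(|E|,|E|^{-3/2})\,d\nu_n\les1 .
\end{gathered}
\end{equation}

\emph{Step 1.} For each $L$ there is $a>0$ such that, for large $n$,
\begin{equation}\label{obs}
a\|v\|\le\|v\|_{\{a<|y|<1/a\}},\qquad v\in\operatorname{Ran}1_{[-L,-1/L]}(H_n).
\end{equation}
Otherwise, along a subsequence, there are unit vectors $v_n$ in these ranges that tend to $0$ in $L^2_{loc}(\R^4\setminus\{0\})$. Lemma~\ref{lem:nonc} with $u_n=H_n^{-1}v_n$ gives $v_n\to0$ in $L^2(B_1)$. Put $w_n=(1-\chi)v_n$. By \eqref{comp} and \eqref{kato},
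$$
\la H_nv_n,v_n\ra=\int\big(|\Delta w_n|^2+V_n|w_n|^2\big)+o(1)\ge-o(1).
$$
This contradicts $\la H_nv_n,v_n\ra\le-1/L$.

By \eqref{obs}, \eqref{comp} and the compactness of $H^2_{loc}\subset L^2_{loc}$, the number of eigenvalues of $H_n$ in $[-L,-1/L]$ is bounded in $n$. Pass to a subsequence along which the negative eigenvalues converge, on compact subsets of $(-\infty,0)$, to a locally finite set $\{e_j\}$. We may also assume that the spectral projection of $\ell_n$ to the eigenvalues tending to $e_j$ converges weakly in $L^2$, to a limit $v_j$. By \eqref{nun} and \eqref{obs}, some $v_j$ is nonzero.

\emph{Step 2.} For nonreal $z$ let $g_n(z)=(H_n-z)^{-1}\ell_n$. Then
$$
zg_n(z)-ig_n(i)=h_z(H_n)\ell_n,\qquad h_z(E)=\frac{(z-i)E}{(E-z)(E-i)} .
$$
By \eqref{nun}, the energies with $|E|\notin[1/L,L]$ contribute $O(L^{-1/4})$ to the norm of this vector, and those in $[1/L,L]$ contribute $o(1)$. So it converges weakly to $h(z)=\sum_jh_z(e_j)v_j$. The same tail bound shows that $h$ is a meromorphic $L^2$-valued function on $\C\setminus\{0\}$.

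Fix a small dyadic $a$. If $f\in L^2$ vanishes on $B_a$, then $u=(H_n+i)^{-1}f$ solves $H_nu=-iu$ in $B_a$. We also have $d(x_n,aR_n/4)\les_a\widetilde d(x_n,R_n)\les\mu_n$. Proposition~\ref{prop:point} at scale $aR_n/4$ therefore gives $|\la f,g_n(i)\ra|\les_a\|f\|$. Passing to a further subsequence, $g_n(z)$ converges weakly in $L^2(\R^4\setminus B_a)$, for every $a$, to
$$
g(z)=z^{-1}\big(h(z)+ig(i)\big).
$$
This formula defines a single-valued meromorphic function on $\C\setminus\{0\}$. By \eqref{comp} and analytic continuation, $(\Delta^2-z)g(z)=0$ in $\R^4\setminus\{0\}$.

\emph{Step 3.} For $E>0$, the function $\varphi=(\Delta-\sqrt E)g(E)$ solves $(\Delta+\sqrt E)\varphi=0$ away from the origin. By interior regularity it is square integrable near infinity, so it vanishes by Rellich's uniqueness theorem. Now continue the identity $(\Delta-\sqrt z)g(z)=0$ once around $z=0$. This gives $(\Delta+\sqrt E)g(E)=0$ as well, and hence $g\equiv0$. Its residues are nonzero multiples of the $v_j$, so this contradicts Step 1.
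\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
The translates of $H$ to infinity converge to $\Delta^2$ in the strong resolvent sense. Indeed, for $\varphi\in C_c^\infty$,
$$
(H+i)^{-1}(\Delta^2+i)\varphi=\varphi-(H+i)^{-1}V\varphi .
$$
Here $(H+i)^{-1}$ maps $L^1$ to $L^2$, and $\|V\varphi\|_1\to0$ as $\varphi$ is translated to infinity. So for a fixed nonzero $\eta\in C_c^\infty(0,2)$ with $0\le\eta\le1$,
\begin{equation}\label{freelow}
\sup_x\nu_x((0,2/t])\ge\|\eta(tH)\|_{L^1\to L^\infty}\ge\|\eta(t\Delta^2)\|_{L^1\to L^\infty}=c/t .
\end{equation}

Take a dyadic $R\approx t^{1/4}$. If $\Gamma(R)\le2R^{-4}$, then \eqref{freelow} suffices. Otherwise there is a point $x$ to which Lemma~\ref{lem:both} applies. Sum Lemma~\ref{lem:neg} over the dyadic scales $R'\ge R_1$, where $R_1\approx L^{-1/4}R$. We have
$$
\sum_{R'\ge R_1}\widetilde d(x,R')\les\Sigma(x,R_1)\les_L\Gamma(R),
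$$
and therefore
$$
\nu_x([-LR^{-4},0))\le C_\eps\big(R^{-4}+\nu_x((0,C_\eps R^{-4}])\big)+C_L\,\eps\,\Gamma(R).
$$
For small $\eps$, Lemma~\ref{lem:both} and \eqref{freelow} give the result.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider the continuous functions $\eta$ on $[0,\infty)$ with $(1+E)^2\eta(E)\to0$ at infinity, normed by $\sup(1+E)^2|\eta|$. The functions $\widehat\theta(E)=\int\theta(s)e^{-isE}ds$ with $\theta\in C_c^\infty(1,2)$ are dense in this space. Indeed, an annihilating functional is a tempered measure on a half-line whose Fourier transform vanishes on $(1,2)$. That transform is the boundary value of an analytic function in a half-plane, so it is zero.

Let $C$ be as in Proposition~\ref{prop:mass}, and fix a continuous compactly supported $\eta\ge1_{[0,C]}$. Choose $\theta$ with $\widehat\theta$ within $\eps$ of $\eta$. By \eqref{upper},
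\begin{align*}
\nu_x^{ac}((0,C/t])&\le\Big|\int\widehat\theta(tE)\,d\nu_x^{ac}\Big|+C'\eps\,\Gamma(t^{1/4})\\
&\le\|\theta\|_1\sup_{t\le s\le2t}\|U(s)\|_{L^1\to L^\infty}+C'\eps\,\Gamma(t^{1/4}).
\end{align*}
In the last step we used that the integral is the limit, taken first in $n$ and then in $k$, of $\int\theta(s)\la U(st)f_n,f_k\ra\,ds$, where $f_n$ is the $L^1$-normalized indicator of $B(x,1/n)$. For large $t$ there are no eigenvalues in $(0,C/t]$, so $\nu_x^{ac}=\nu_x$ there. We apply Proposition~\ref{prop:mass} and take $\eps$ small.
\end{proof}

\section{Dispersive bounds when zero is regular}\label{sec:reg}

In this section we prove Theorem~\ref{thm:reg}. The tool is the following substitute for the maximum principle.

\begin{lemma}\label{lem:max}
If $V_-\log\la x\ra\in L^1$, then for $\psi\in\cN$ and $R\ge\rho$,
$$
\|\psi\|_{L^\infty(B_{R/2})}\les[\psi]_R+\|\psi\|_{B_\rho}.
$$
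\end{lemma}

\begin{proof}
Let $w=\chi_R\psi$ and $F=Hw=[\Delta^2,\chi_R]\psi$. For $x\in B_{3R/4}$ let $\theta=1-\log\la x\ra/\log R\in[0,1]$. We use \eqref{mazya} with
$$
g(y)=6+\log\la x\ra+\theta\log\la y\ra-\tfrac12\log(\delta^2+|y-x|^2).
$$
For $y\in B_{3R/4}$ we have
$$
\log\max(\la x\ra,\la y\ra)\le\log\la x\ra+\theta\log\la y\ra\le\log R .
$$
Hence $4\le g\le6+\log(R/|x-y|)$ there. Moreover $\nabla^2g\le|y-x|^{-2}+|y|^{-2}$, and
$$
\Delta^2g=48\delta^4(\delta^2+|y-x|^2)^{-4}-48\theta\la y\ra^{-8}.
$$
Since $F$ is supported in $\operatorname{supp}\nabla\chi_R$, Lemma~\ref{lem:loc} and scaling give $|\la F,gw\ra|\les[\psi]_R^2$. We apply Hardy's inequality at $x$ and at $0$, drop $V_+$, and let $\delta\to0$. The result is
$$
\|w\|_\infty^2\les[\psi]_R^2+\sup_x\int\Big(\la y\ra^{-8}+V_-(y)\Big(1+\log\la y\ra+\log^+\frac{\la x\ra}{4|x-y|}\Big)\Big)|w|^2\,dy .
$$
By the hypothesis and \eqref{A}, the region $|y|>a$ contributes $o(1)\|w\|_\infty^2$ as $a\to\infty$, which we absorb. The rest is at most $C_a\|\psi\|_{L^\infty(B_a)}^2\les_a\|\psi\|_{B_\rho}^2$.
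\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Theorem~\ref{thm:main}, it suffices to show $K_R(x)\les R^{-4}$ for $|x|<R/2$ and large $R$. If $V\ge0$, this is Lemma~\ref{lem:loc} on $B(x,R/2)$.

In case ii), $\|\psi\|_{L^\infty(B_{R/2})}$ increases to infinity for each nonzero $\psi\in\cN$. By Dini's theorem it does so uniformly on the unit sphere of $\cN$. So for large $R$ the last term in Lemma~\ref{lem:max} can be absorbed, which gives the bound.
\end{proof}

\section{Classification of the decay rates}\label{sec:class}

In this section we describe the zero energy solutions at infinity, compute $\Gamma$, and construct the examples.

\subsection{The threshold subspaces}
Let $\cN'=\{\psi\in\cN:\sum_rr[\psi]_r^2<\infty\}$, and let $\cW_0$ be a complement of $\cN'$ in $\cN$. The first lemma uses only \eqref{A}.

\begin{lemma}\label{lem:W0}
If $R_n\to\infty$ and $0\ne\psi_n\in\cW_0$, then a subsequence of $\psi_n(R_n\cdot)/[\psi_n]_{R_n}$ converges in $L^2_{loc}(\R^4)$ to a function $a+b\log|y|$. Moreover $\dim\cW_0\le1$.
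\end{lemma}

\begin{proof}
Lemma~\ref{lem:kon} with $\gamma=-\frac12$ gives
$$
\sum_{r\le R}r[\psi]_r^2\les\|\psi\|_{B_\rho}^2+R[\psi]_R^2 .
$$
On the unit sphere of $\cW_0$ the left side tends to infinity uniformly. So $[\psi]_r\les(R/r)^{1/2}[\psi]_R$ for $r\le R$ and large $R$. With \eqref{growth} and \eqref{comp}, this gives a subsequential limit in $L^2_{loc}(\R^4)$. The limit is biharmonic away from $0$, and its averages over shells of radius $r$ are $O(r^{-1/2}+r^{1/16})$. By \eqref{cyl} it has the stated form.

If $\dim\cW_0\ge2$, apply this to pairs that are orthogonal in $L^2(A_{R_n})$. The two limits span the same space as $1$ and $\log|y|$. The right side of \eqref{wronsk} vanishes for any two elements of $\cN$, and hence for the limits. But for the pair $\log|y|$, $1$ it equals $\int\Delta\log|y|\,\Delta\chi=-8\pi^2$.
\end{proof}

\begin{lemma}\label{lem:asym}
Let $V\log\la x\ra\in L^1$. For $j\ge0$ and $\psi\in\cN_j$ there is a function $h_j[\psi]$, biharmonic and homogeneous of degree $-j$ on $\R^4\setminus\{0\}$, such that $r^j[\psi-h_j[\psi]]_r\to0$. If $j\ge1$, these numbers are summable over $r\ge2$. Moreover $h_j[\psi]=0$ if and only if $\psi\in\cN_{j+1}$.
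\end{lemma}

\begin{proof}
Let $G=-(8\pi^2)^{-1}\log|x|$ be the fundamental solution of $\Delta^2$. Let $G_i(x,y)$ be the term of degree $i$ in the Taylor expansion of $G(x-y)$ in $y$, and put $\cE_j(x,y)=G(x-y)-\sum_{i<j}G_i(x,y)$. For $j\ge1$, $r\ge2$ and $y\in A_s$,
\begin{equation}\label{Ej}
[\cE_j(\cdot,y)]_r\les\begin{cases}(s/r)^j,&s\le r,\\ (s/r)^{j-1}+\log(s/r),&s>r.\end{cases}
\end{equation}
We also write $\cE_j$ for the operator with this kernel. By hypothesis, $\sum_sm_s(1+\log s)<\infty$.

Let $\psi\in\cN_0$. By Liouville's theorem $\psi+G*(V\psi)$ is a constant $h_0$, so
$$
\psi=h_0-G\int V\psi-\cE_1V\psi .
$$
By \eqref{Ej}, $[\cE_1V\psi]_r\to0$. Since $\psi$ is bounded, $\int V\psi=0$. Thus $\psi=h_0-\cE_1V\psi$.

Now suppose that $j\ge1$, $\psi\in\cN_{j-1}$ and $\psi=-\cE_jV\psi$. Let $a_r=r^j\|\psi\|_{L^\infty(A_r)}$, which is $O(r)$. By \eqref{Ej} and Lemma~\ref{lem:loc},
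$$
a_r\les1+\sum_sm_s(1+\log s)\min(1,r/s)\,a_s .
$$
The number $\lambda_M=\sup_ra_r/\max(1,r/M)$ is finite, and it satisfies
$$
\lambda_M\les C_{s_0}+\lambda_M\sum_{s>s_0}m_s(1+\log s).
$$
Fixing $s_0$ large and letting $M\to\infty$ shows that $\psi\in\cN_j$. We may then write $\psi=h_j-\cE_{j+1}V\psi$, where $h_j=-\int G_j(\cdot,y)V\psi(y)\,dy$. By \eqref{Ej},
$$
r^j[\psi-h_j]_r\les\sum_sm_s\min(s/r,1),
$$
which is summable in $r$. If $h_j=0$, the argument can be repeated with $j+1$. The lemma follows by induction.
\end{proof}

In particular $\cN'=\cN_1$. An eigenfunction lies in $\cN_2$ by Lemma~\ref{lem:loc}, and it has $h_2=0$. So $\ker H=\cN_3$. For $\phi\in\cN_1$ and $\psi\in\cN_3$, the lemma gives
\begin{equation}\label{pair}
\la\phi,\psi\ra_{B_R}=\log R\int_{S^3}h_1[\phi]\,\overline{h_3[\psi]}+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $j=1,2$ let $\cW_j$ be a complement of $\cN_{j+1}$ in $\cN_j$. Write $\phi=\phi_0+\phi_1+\phi_2+\phi_3$ according to
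$$
\cN=\cW_0\oplus\cW_1\oplus\cW_2\oplus\cN_3,
$$
and let $|\cdot|$ be a norm on $\cN$.

If $[\phi_0]_R\to0$ along a sequence, then $\phi_0$ is bounded by Lemma~\ref{lem:max} and has $h_0=0$. So it lies in $\cN_1$ and vanishes. Since $\dim\cW_0\le1$, it follows that $|\phi_0|\les[\phi_0]_R$ for large $R$. Lemma~\ref{lem:max} and \eqref{growth} now give
\begin{equation}\label{phi0}
\|\phi_0\|_{L^\infty(A_s)}\les\max(1,s/R)^{1/16}[\phi_0]_R .
\end{equation}

We claim that for large $R$,
\begin{equation}\label{norms}
\|\phi\|_{B_R}\approx R^2[\phi_0]_R+R|\phi_1|+(\log R)^{1/2}|\phi_2|+|\phi_3| .
\end{equation}
By \eqref{phi0} and Lemma~\ref{lem:asym}, the four terms are comparable to the norms $\|\phi_i\|_{B_R}$. Suppose that their sum is $1$ and $\|\phi\|_{B_R}\to0$, along a sequence with $R\to\infty$. The first three components tend to $0$ on $B_\rho$, so $\phi_3\to0$. After the unitary dilation, $\phi_2\to0$ away from the origin. Along a subsequence, $\phi_0$ and $\phi_1$ converge in $L^2(B_1)$ to $a+b\log|y|$ and to a function homogeneous of degree $-1$. These two limits add up to zero, so both vanish. Then $\|\phi_2\|_{B_R}\to0$ as well, a contradiction. This proves \eqref{norms}.

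\emph{Upper bounds.} We use \eqref{D} with $|x|<R/2$, and write $\Lambda(\phi)=\phi(x)-\la\phi,p_x\ra_{B_R}$. We have $|p_x(y)|\les\la y\ra^{-3}$ uniformly in $x$, and $\Lambda(\phi_3)=\la\phi_3,p_x\ra_{\R^4\setminus B_R}$. Hence
\begin{gather*}
\|p_x\|_{\R^4\setminus B_R}^2\les R^{-2},\qquad|\Lambda(\phi_3)|\les R^{-2}|\phi_3|,\\
|\Lambda(\phi_2)|\les|\phi_2|,\qquad|\Lambda(\phi_0)|\les R[\phi_0]_R .
\end{gather*}
By \eqref{pair}, $|\Lambda(\phi_1)|\les|\phi_1|\log R$, and the logarithm is absent if the threshold is not coupled. With \eqref{norms}, this bounds $\Gamma(R)$ by a multiple of $R^{-2}$, $R^{-2}\log^2R$ and $1/\log R$ in cases ii), iii) and iv) respectively.

In case i) we have $\cW_1=\cW_2=\{0\}$ and $|p_x(y)|\les\la y\ra^{-4}$. To obtain $\Gamma(R)\les R^{-4}$, it remains to show that $|\la\phi_0,p_x\ra_{B_R}|\les[\phi_0]_R$. By \eqref{phi0} and Lemma~\ref{lem:asym}, we may replace $p_x$ by $h_4[p_x]1_{|y|>1}$. This function has mean zero on spheres, because $|y|^{-4}$ is not biharmonic. So only the nonradial part $\phi_0^\perp$ of $\phi_0$ contributes. By Liouville's theorem,
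$$
\phi_0=c-\int\big(G(\cdot-y)-G(y)1_{|y|>1}\big)V\phi_0(y)\,dy .
$$
For $y\in A_s$, the nonradial part of this kernel has $[\,\cdot\,]_r\les\min(s/r,r/s)$. By \eqref{phi0},
$$
\sum_{2\le r\le R}[\phi_0^\perp]_r\les\sum_sm_s\min(1,R/s)\|\phi_0\|_{L^\infty(A_s)}\les[\phi_0]_R,
$$
as required.

\emph{Lower bounds.} As a function of $x$, $\la\phi,p_x\ra_{B_R}$ belongs to $\ker H$. A solution $\phi\in\cN\setminus L^2$ has positive distance from $\ker H$ in $L^\infty(B_\rho)$. So \eqref{D} gives
\begin{equation}\label{low}
\Gamma(R)\gtrsim\|\phi\|_{B_R}^{-2}\qquad\text{for each fixed }\phi\in\cN\setminus L^2 .
\end{equation}
This settles case iv), and case ii) when $\cW_1\ne\{0\}$. In the rest of case ii) we have $\cN_3\ne\cN_4$. The functions $p_x$ span $\cN_3$, so $\|p_x\|_{\R^4\setminus B_R}^2\gtrsim R^{-2}$ for some $x$. In case iii), for the same reason, \eqref{pair} gives $x$ and $\phi\in\cN_1$ with $|\Lambda(\phi)|\gtrsim\log R$, while $\|\phi\|_{B_R}\les R$. In case i), $\Gamma(R)\ge R^{-4}$ by definition. The theorem now follows from Theorem~\ref{thm:main}.
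\end{proof}

\begin{rmk}
The bound \eqref{low} uses only \eqref{A}. Take a smooth positive $\phi$ equal to $|x|^{-2}(\log|x|)^{-1/2}$ for large $|x|$, and let $V=-\Delta^2\phi/\phi$. Then $V=O(|x|^{-4}/\log|x|)$, and the decay is no faster than $1/\log\log t$. So Theorem~\ref{thm:main} includes rates that do not occur in Theorem~\ref{thm:class}.
\end{rmk}

\subsection{Examples}
We prove the three parts of Proposition~\ref{prop:ex} in turn.

\begin{proof}[Proof of i)]
Let $h=h_0(\cdot/L)$, where $h_0=e^{-1/(1-|x|^2)}$ on $B_1$ and $h_0=0$ elsewhere. Since $\Delta h_0\ge-Ch_0$, we have $(1+\Delta)h\ge h/2$ for large $L$. Put $f=(1-\Delta)^{-1}h>0$ and $W=(1+\Delta)h/f$. Then $W\in C_c^\infty$ is radial and nonnegative, $f$ is a Schwartz function, and $(\Delta^2+W)f=f$.

We build $V=\sum_jr_j^{-4}W_j(\cdot/r_j)$, where $r_{j+1}\ge2r_j\ge2$ and the $W_j$ are radial with $0\le W_j\le2W$. Then $0\le V\les\la x\ra^{-4}$. Fix $\eta\in C_c^\infty(1/2,2)$ with $0\le\eta\le1$ and $\eta(1)=1$. Let $f_j=f(\cdot/r_j)$ and $t_j=jr_j^4$. We will arrange that for every $j$:
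\begin{enumerate}[(a)]
\item $H$ has no radial eigenfunction with eigenvalue in $I_j=r_j^{-4}[1/2,2]$;
\item $|\la e^{-it_jH}\eta(r_j^4H)f_j,f_j\ra|>\frac34\|f_j\|^2$.
\end{enumerate}
Since $V$ is bounded and short range, $H$ has no singular continuous spectrum \cite{Ag}. So by (a) the spectral measure of $f_j$ is absolutely continuous on $I_j$. By (b), $\la(1-\eta(r_j^4H))f_j,f_j\ra<\frac14\|f_j\|^2$. Hence $|\la U(t_j)f_j,f_j\ra|\ge\frac12\|f_j\|^2$, and $\|U(t_j)\|_{L^1\to L^\infty}\gtrsim r_j^{-4}=j/t_j$, as required.

To arrange (a) we use the radial differential equation. For $E>0$, its solutions that are square integrable at infinity are the multiples of an exponentially decaying Jost solution $u_E$. This solution depends continuously on $E$ and on the potential in $L^1(dr)\cap L^\infty$. It is an eigenfunction exactly when its Wronskians with the two solutions $\varphi_1,\varphi_2$ that are regular at the origin both vanish. So (a) is stable under small perturbations in $L^1(dr)\cap L^\infty$, and so is (b). The terms after the $j$-th are such a perturbation if the later radii grow fast enough. It therefore suffices to obtain (a) and (b) for the $j$-th partial sum.

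Let $V'$ be the sum of the first $j-1$ terms. As $r\to\infty$, the operator $\Delta^2+W+r^4V'(r\,\cdot)$ converges to $\Delta^2+W$ in the strong resolvent sense, because $V'\ge0$ has compact support and $C_c^\infty(\R^4\setminus\{0\})$ is dense in $H^2$. So (b) holds with $W_j=W$ and $r_j$ large.

Now perturb the potential by a radial function $Z$, supported in a closed shell on which $W(\cdot/r_j)>0$. Up to sign, the derivatives of the two Wronskians in the direction $Z$ are $\int Zu_E\varphi_i\,dx$. These two functionals are independent, by uniqueness for the differential equation. Since $I_j$ is compact, they are independent on one finite dimensional space of perturbations, for all $E\in I_j$. For small $Z$, the pairs $(Z,E)$ at which both Wronskians vanish then lie in a manifold of codimension two. Its projection to the variable $Z$ has measure zero. So an arbitrarily small $Z$ gives (a) and preserves (b).
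\end{proof}

\begin{proof}[Proof of ii)]
Let $\sigma=\log\log(100+|x|^2)$, $\psi=\exp(\eps\sigma\sin\log\sigma)$ and $V=-\Delta^2\psi/\psi$. For $\ell=0$ the operator \eqref{cyl} is $\partial_\tau^4-4\partial_\tau^2$, so
$$
|V|\les\eps\la x\ra^{-4}\log^{-2}(2+|x|).
$$
If $\phi\in\cN'$, then $\phi=O(\la x\ra^{-1/2})$. As in Lemma~\ref{lem:asym}, $\phi=-G*(V\phi)=-\cE_1V\phi$. This gives $\|\la x\ra^{1/2}\phi\|_\infty\les\eps\|\la x\ra^{1/2}\phi\|_\infty$, so $\cN'=\{0\}$ for small $\eps$. By Lemma~\ref{lem:W0}, $\cN$ is spanned by $\psi$. This function is unbounded, so $\cN_0=\{0\}$. Finally, \eqref{low} gives $R^4\Gamma(R)\gtrsim[\psi]_R^{-2}$, which is unbounded. We apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of iii)]
Let $\theta_\delta$ be a smooth compactly supported approximate identity on $\R$, and let
$$
V=|x|^{-4}\sum_{i=1}^3\alpha_i\theta_\delta(\log|x|-iL).
$$
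By \eqref{cyl}, $H\psi=0$ reduces for each $\ell$ to an ordinary differential equation for a function $u(\tau)$. Its transfer matrices and their derivatives in $\alpha$ are continuous in $\delta\ge0$, where $\theta_0$ is the Dirac mass.

First let $\delta=0$. For $\ell=1,2$, the Green's functions of \eqref{cyl} are
$$
g_1=\tfrac1{48}(3e^{-|\tau|}-e^{-3|\tau|}),\qquad g_2=\tfrac1{96}(2e^{-2|\tau|}-e^{-4|\tau|}).
$$
Solutions that are regular at the origin and decay at infinity correspond, through $(\alpha_iu(iL))_i$, to null vectors of
$$
M_\ell=\operatorname{diag}(\alpha_i^{-1})+\big[g_\ell((i-k)L)\big]_{i,k}.
$$
Choose $\alpha$ so that $M_1$ has rank one, that is, so that its diagonal is $g_1(2L)$, $g_1(L)^2/g_1(2L)$, $g_1(2L)$. As $L\to\infty$ we get $\alpha\to(-24,48,-24)$ and $M_2\to\frac1{32}\operatorname{diag}(-1,1,-1)$. For $\ell=0$, consider the solution equal to $e^{-2\tau}$ near $+\infty$. Near $-\infty$ it contains $e^{-2\tau}$ with coefficient $\prod_i(1-\alpha_i/16)+o(1)\ne0$. So for a large fixed $L$, no nonzero regular solution with $\ell=0$ or $\ell=2$ is $O(|x|^{-2})$. This persists for nearby $(\alpha,\delta)$.

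For $\ell=1$, the plane of regular solutions coincides with the plane of decaying solutions. Both planes are Lagrangian for the Wronskian. So for nearby $(\alpha,\delta)$ they coincide exactly when a symmetric $2\times2$ matrix vanishes. Up to sign, the derivative of this matrix in $\alpha_i$ is the form $u\mapsto u(iL)^2$. No entry of $M_1$ is zero, so any two of the functionals $u\mapsto u(iL)$ are independent on the plane. Hence the three forms are independent. By the implicit function theorem, the planes still coincide for small $\delta>0$ and a suitable $\alpha$.

The resulting $V\in C_c^\infty$ has zero energy solutions equal to $x_1|x|^{-2}$ and to $x_1|x|^{-4}$ for large $|x|$. So the threshold is coupled. Biharmonic functions homogeneous of degree $-2$ involve only $\ell=0$ and $\ell=2$, and therefore $\cN_2=\cN_3$.
\end{proof}

\end{document}
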